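# Contact structures near branched surfaces, one sheet at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti and Petronio proved that an S-stable foliation of a branched standard spine is induced by a contact structure, determines that structure near the spine, and, in the tight case, determines a unique tight structure on the closed manifold. We give a short proof under weaker hypotheses. We also show that their supplementary assertion about the homotopy class of the tight structure is false.

## 1. Results

### Definitions

Three-manifolds are oriented, and contact structures are positive and cooriented. "Near $K$" means on some neighbourhood of $K$.

A *branched surface* $P$ is a compact space that is a smooth oriented surface away from its singular set $S$. Each $q\in S$ has an open neighbourhood, called a *chart*, that is a union of smooth oriented *sheets* modelled on
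$$\Sigma=\{z=0\},\qquad \Sigma^+=\{z=h(x)\},\qquad \Sigma^-=\{z=-h(\pm y)\}.$$
Here $q$ is the origin, and $h$ is smooth, positive on $(-\infty,0)$ and zero elsewhere. The sheet $\Sigma^-$ is present only when $q$ is a *vertex*. Put $C^\pm=\Sigma\cap\Sigma^\pm$, and call $\Sigma^\pm\setminus C^\pm$ the *wings*.

Maps and forms on $P$ are smooth if they are smooth on each sheet. As in [BP], embeddings and identifications respect the screw-orientation, so each wing stays on its own side of $\Sigma$. We call $P\subset N$ a *spine* if $N$ is closed and $N\setminus P\cong\mathbb R^3$. A spine is *standard* if its edges and regions are cells.

A *foliation* $\mathcal F$ of $P$ is a 1-form $\beta$ up to multiplication by positive functions. Its *divergence* at a zero of $\beta$ is the sign of $d\beta$. An embedding $j$ into $(N,\xi=\ker\alpha)$ induces the foliation $j^*\xi$ defined by $j^*\alpha$. For the inclusion we write $\mathcal F_\xi(P)$.

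Call $\mathcal F$ *regular along $S$* if it has no singularity on $S$ and finitely many tangencies with $S$. It is *S-stable* if, in addition, the tangencies are quadratic, avoid the vertices and have index $+1$. Index $+1$ means that the tangent leaf lies on the two-sheeted side of the edge.

### Previous work

Giroux [Gi91] proved existence and local uniqueness for smooth surfaces. The main theorems of Benedetti and Petronio [BP] concern a branched standard spine $P\subset N$ and an S-stable foliation $\mathcal F$ with isolated singularities of non-zero divergence. They assert the following.

* **A.** Some contact structure on $N$ induces $\mathcal F$. The abstract pair $(P,\mathcal F)$ determines it up to contactomorphism between neighbourhoods of the spine.
* **B.** If this structure is tight near $P$, then up to isomorphism exactly one tight structure on $N$ induces $\mathcal F$.
* **Last sentence of B.** If moreover $P$ is a flow-spine and all divergences are positive, the tight structure can be chosen so that $P$ is faithful for it. In particular, it lies in the homotopy class carried by $P$. (These terms are recalled in §6.)

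I know of no proof other than that of [BP]. The later papers [HI, IIKN] refer to it and study the different situation of a Reeb flow transverse to the spine.

### What is proved here

**Theorem 1.** *Let $P\subset N$ be a branched surface and $\mathcal F$ an S-stable foliation with non-zero divergences. There are a contact structure $\xi$ near $P$ and an embedding $j:P\to N$, with image $P$ and arbitrarily $C^\infty$-close to the inclusion, such that $j^*\xi=\mathcal F$. If $P$ is a spine, $\xi$ can be defined on all of $N$.*

**Theorem 2.** *Let $P\subset(N,\xi)$ and $P'\subset(N',\xi')$ be branched surfaces. Suppose that $(P,\mathcal F_\xi(P))$ and $(P',\mathcal F_{\xi'}(P'))$ are diffeomorphic and regular along $S$. Then every sufficiently small open neighbourhood of $P$ is contactomorphic to a neighbourhood of $P'$.*

**Theorem 3.** *The germ of a tight contact structure along a spine extends to a tight structure on the closed manifold. If $P,P'$ in Theorem 2 are spines and $\xi,\xi'$ are tight, then $(N,\xi)\cong(N',\xi')$.*

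Theorems 1–3 contain A and B, apart from the last sentence of B. That sentence is false.

**Theorem 4.** *There is a standard flow-spine $P\subset S^3$ such that $\mathcal F_{\xi_{\rm st}}(P)$ is S-stable, with isolated singularities all of positive divergence, but the homotopy class carried by $P$ contains no tight contact structure.*

**Remark.** The reparametrisation $j$ in Theorem 1 is implicit in [BP], where it enters through Proposition 1.5. It cannot be omitted. Take the edge model with $h=e^{1/x}$ for $x<0$. A smooth plane field $\ker(dy+a\,dx+c\,dz)$ induces slopes $dy/dx$ on the two sheets that differ by $O(h+|h'|)=o(\sqrt h)$. But locally adding $\sqrt h$ to the slope on the wing preserves smoothness and S-stability. At most one of two foliations so related is induced by the inclusion itself.

### What is simpler

The proof in [BP] has five branched ingredients:

* structural stability of S-stable foliations (Proposition 1.5);
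* Moser's method along a branched surface (Theorem 2.1);
* realisation of all nearby foliations (Proposition 3.5);
* approximation of one embedding by ambient images of another (Theorem 4.1);
* a smooth Gillman–Rolfsen embedding of a neighbourhood of $P$ into $P\times\mathbb R$ (Proposition 5.1).

The last is described by pictures, and the estimates needed to combine the ingredients are left to the reader.

We instead apply Giroux's lemma to one smooth sheet at a time and then correct the wings. For existence, the correction is to follow leaves from a transversal, a small piece of the idea of their Proposition 1.5. For uniqueness, it is the single formula (2) below. Standardness is never used, and uniqueness no longer requires S-stability.

To fill the complementary ball we use the same classical results as [BP]. None of them concerns branched surfaces.

* **(E1)** A cooriented plane field on a closed 3-manifold that is contact near a closed set is homotopic, relative to a neighbourhood of that set, to a contact structure ([E89]; see also [BEM, Theorem 1.1]).
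* **(E2)** Two tight structures on a 3-ball that agree near the boundary are isotopic relative to a neighbourhood of the boundary [E92, Theorem 2.1.3].
* **(G1)** A sphere in a tight manifold can be moved by a $C^0$-small isotopy so that its foliation is that of the unit sphere in $(\mathbb R^3,\ker(dz+x\,dy-y\,dx))$ ([Gi91]; see [Ge, §4.8]).

Sections 2–5 prove Theorems 1–3. Section 6, which they do not use, proves Theorem 4.

## 2. Smooth surfaces

We need the relative form of Giroux's lemma, and include its standard proof.

**Lemma 5** (Giroux). *Let $\Sigma\subset N$ be an oriented smooth surface without boundary, possibly non-compact, and let $K$ be closed in $\Sigma$.*

*(a) Let $\mathcal F$ be a foliation of $\Sigma$ with non-zero divergences, and $\xi_0$ a contact structure near $K$ inducing it. Then some contact structure near $\Sigma$ induces $\mathcal F$ and equals $\xi_0$ near $K$.*

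*(b) Let $\xi$ be a contact structure near $\Sigma$, and $j:\Sigma\to(N',\xi')$ an embedding with $j^*\xi'=\mathcal F_\xi(\Sigma)$. Let $\phi_0$ be a contact embedding defined near $K$ and equal to $j$ on $\Sigma$. Then $j$ extends to a contact embedding near $\Sigma$ that equals $\phi_0$ near $K$.*

*Proof.* (a) Let $\beta$ define $\mathcal F$, and let $t$ be the normal coordinate in a tubular neighbourhood $\Sigma\times\mathbb R$. The 1-forms inducing $\beta$ are exactly the forms $\alpha=\beta+d(tu)+t\lambda$, with $u$ a function on $\Sigma$ and $\lambda$ a 1-form. Such a form is contact along $\Sigma$ if and only if
$$u\,d\beta+\lambda\wedge\beta>0\quad\text{on }\Sigma .$$
This condition is pointwise convex in $(u,\lambda)$. It is locally solvable because $\beta$ and $d\beta$ have no common zero. Patch local solutions with the one given by $\xi_0$.

(b) Scale the contact forms so that $j^*\alpha'=\alpha|_{T\Sigma}$, and $\phi_0^*\alpha'=\alpha$ near $K$. Choose vector fields $n,n'$ positively transverse to $\Sigma$ and $j(\Sigma)$, related by $\phi_0$ near $K$, with $\alpha'(n')\circ j=\alpha(n)$ along $\Sigma$. The last condition on $n'$ is convex and locally solvable. At a regular point, add a tangent vector to $n'$. At a singular point, both sides have the sign of the divergence, so rescale $n'$.

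Extend $j$ to an embedding $J$ matching the flows of $n$ and $n'$. Then $J^*\alpha'=\alpha$ at all points of $\Sigma$ and near $K$. Hence the forms $(1-s)\alpha+sJ^*\alpha'$ are contact near $\Sigma$, and their Gray–Moser vector field vanishes on $\Sigma$ and near $K$. Compose $J$ with its time-one map. ∎

### The common scheme

For each $q\in S$, take a chart so small that, on each sheet, $\mathcal F$ is defined by $dy$ in suitable coordinates $(x,y)$ centred at $q$. Take a compact neighbourhood $L$ of $q$ in $S$, contained in the chart, such that $L\cap\Sigma^\pm$ lies in a coordinate square about $q$. Finitely many such sets $L$ cover $S$.

Both local proofs build a germ along $S$ by adding these sets one at a time. We write $K$ for the union of those already treated, and use the fact that germs along two compact sets glue if they agree along the intersection.

At each step, Lemma 5 deals with $\Sigma$, relative to $K\cap\Sigma$. We then correct the wings. They are disjoint and are treated alike, so we describe only $\Sigma^+$. Write $C=C^+$ and $L^+=L\cap C$, and note that $S\cap\Sigma^+\subset C$.

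Once $S$ is covered, we apply Lemma 5 to the smooth surface $P\setminus S$, relative to its intersection with a small closed neighbourhood of $S$. This gives a germ along $P$.

## 3. Existence: proof of Theorem 1

By S-stability and the Morse lemma, we can choose the coordinate $x$ on $\Sigma^+$ so that, in the coordinate square,
$$C=\{x\ge0\}\qquad\text{or}\qquad C=\{\pm y\ge x^2\}.\tag{1}$$
In both cases every point of $C$ is joined to the axis $\{x=0\}$ by a horizontal segment in $C$. This is our only use of the index.

Start with $j$ equal to the inclusion. Suppose inductively that $j$ has image $P$ and fixes $S$ pointwise, that $\xi$ is defined near $K$, and that $j^*\xi=\mathcal F$ near $K$. Lemma 5(a) gives a contact structure near $j(\Sigma)$, equal to $\xi$ near $K\cap\Sigma$, that induces $\mathcal F$ on $\Sigma$. Near $C$ in $\Sigma^+$ it induces a foliation $\mathcal G$, which equals $\mathcal F$ on $C$.

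Let $x\mapsto(x,Y(x,y))$ be the leaf of $\mathcal G$ through $(0,y)$, and put
$$\gamma(x,y)=(x,Y(x,y)).$$
By (1), $\gamma$ is defined near $C$ in the square and is the identity on $C$. By construction, $\gamma^*\mathcal G=\mathcal F$.

The map $\gamma$ is also the identity near each $q\in K\cap C$. Indeed, the horizontal segment from the axis to a point close to $q$ lies in the union of $C$ and a small neighbourhood of $q$, and there $\mathcal G=\mathcal F$.

Take cut-off functions $\chi_\delta$ equal to $1$ near $L^+$, supported within distance $\delta$ of it, and with $r$-th derivatives $O(\delta^{-r})$. Since $\gamma-\mathrm{id}$ vanishes to infinite order on $C$, the maps
$$\gamma_\delta=\mathrm{id}+\chi_\delta\,(\gamma-\mathrm{id})$$
tend to the identity in $C^\infty$. For small $\delta$, extending $\gamma_\delta$ by the identity therefore gives a diffeomorphism of $P$. It is the identity on $\Sigma\cup\Sigma^-$, on $S$ and near $K$. Replace $j$ by $j\circ\gamma_\delta$. After both wings are treated, $j^*\xi=\mathcal F$ near $K\cup L$. The common scheme now gives $\xi$ near $P$.

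If $P$ is a spine, choose a ball $B\subset N\setminus P$ so large that $\xi$ is defined near $M=N\setminus\operatorname{int}B$. Trivialise $TN$. The Gauss map $M\to S^2$ of $\xi$ has degree zero on $\partial M$, so it extends over $B$. Apply (E1). ∎

## 4. Local uniqueness: proof of Theorem 2

Put $\mathcal F=\mathcal F_\xi(P)$, and call an embedding $j:P\to N'$ *admissible* if $j^*\xi'=\mathcal F$. We are given an admissible embedding with image $P'$. It need not extend even to a diffeomorphism of neighbourhoods, because the sheets may separate at different rates in $N$ and $N'$ [BP, Lemma 1.2]. We will replace it by one that does extend.

Write $j\prec j_1$ if every neighbourhood of $j_1(P)$ contains $\psi(j(P))$ for some contactomorphism $\psi$ of $N'$. This relation is transitive.

**Lemma 6.** *Let $j$ be admissible, and let $\phi$ be a contact embedding near $\Sigma$ that equals $j$ on $\Sigma$. There is an admissible $j_1$ with $j\prec j_1$ that equals $\phi$ near $L^+$ in $\Sigma^+$. Moreover $j_1=j$ outside a compact subset of $\Sigma^+$, on $C$, and on every open subset of $\Sigma^+$ where $j=\phi$.*

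*Proof.* **Step 1: fronts.** By Lemma 5(b), there are coordinates $(X,Z,p)$ near $j(\Sigma)$ in which $\xi'=\ker(dZ-p\,dX)$ and $j(\Sigma)=\{p=0\}$. Changing the signs of $X$ and $p$ if necessary, we may assume that $j$ and $\phi$ both send the wing, near $C$, into $\{p>0\}$.

The *front* of a map $(x,y)\mapsto(X,Z,p)$ is $w=(X,Z)$. If the map induces $\mathcal F$, then $Z_x=pX_x$. So, where $X_x\ne0$, it equals the lift
$$\widehat w=(X,\;Z,\;Z_x/X_x).$$
Conversely, $\widehat w^{\,*}(dZ-p\,dX)=(\det Dw/X_x)\,dy$ for every $w$ with $X_x\neq0$.

Let $w_0$ and $w_\phi$ be the fronts of $j$ and $\phi$ on $\Sigma^+$. On $C$ they coincide, are injective, have invertible derivative, and satisfy $Z_x=0$. Hence, after possibly reversing $x$, there is an open neighbourhood $O$ of $L^+$ in $\Sigma^+$ on which both are embeddings with $X_x>0$. Both satisfy $Z_x>0$ on $O\setminus C$.

Choose a neighbourhood $V$ of $j(O)$ so thin that $V^+=V\cap\{p>0\}$ meets $j(P)$ exactly in $j(O\setminus C)$. Fix a compact neighbourhood $A\subset O$ of $L^+$. Let $\mathcal W$ be the convex set of maps $w:O\to\mathbb R^2$ such that
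$$w=w_0\ \text{ on $C$ and outside $A$},\qquad \|w-w_0\|_{C^1}<\eta,\qquad Z_x>0\ \text{ off } C .$$
For small $\eta$, each $w\in\mathcal W$ is an embedding with $X_x>0$, and $\widehat w$ sends $O\setminus C$ into $V^+$. Replacing $j|_O$ by $\widehat w$ therefore gives an admissible embedding $j_w$.

**Step 2: splicing.** Fix a bounded smooth function $f$ with $0\le f'\le1$ and $f(s)=s$ near $0$. Put $f_\varepsilon(s)=\varepsilon f(s/\varepsilon)$.

Let $w\in\mathcal W$. Let $w'=(X',Z')$ equal $w$ on $C$ and satisfy $Z'_x>0$ off $C$. Let $\rho:O\to[0,1]$ be smooth, with $\rho_x=0$ near $\partial C$ and $\rho\,(w'-w)$ supported in $A$. Applying $f_\varepsilon$ to each component, define
$$w''=w+\rho\,f_\varepsilon(w'-w).\tag{2}$$
Then $w''=w'$ near every point of $C$ near which $\rho=1$, and $w''=w$ wherever $w'=w$.

*If $\rho$ is supported close enough to $C$, and $\varepsilon$ is then small enough, $w''$ lies in $\mathcal W$ and is as $C^1$-close to $w$ as we wish.* Closeness holds because
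$$\|w''-w\|_{C^1}\le\sup_{A\cap\operatorname{supp}\rho}|D(w'-w)|+O(\varepsilon)$$
and $D(w'-w)=0$ on $C$. For positivity, put $\theta=\rho f'_\varepsilon(Z'-Z)\in[0,1]$. Then
$$Z''_x=(1-\theta)Z_x+\theta Z'_x+\rho_xf_\varepsilon(Z'-Z).$$
The first two terms sum to at least $\min(Z_x,Z'_x)$, which is positive off $C$. The last term is $O(\varepsilon)$ and is supported in a fixed compact subset of $O\setminus C$. This proves the claim.

**Step 3: definition of $j_1$.** We need a function $\rho$ as above, equal to $1$ near $L^+$ and supported close to it. Since the tangencies are finite in number, leaves meet $\partial C$ in isolated points. So each $q\in L^+$ has a bump function $\rho_q=a(x)b(y)$, equal to $1$ near $q$, with arbitrarily small support and with $\partial_x\rho_q=0$ near $\partial C$: choose $a$ first, and then $b$ with very narrow support. Take $\rho=1-\prod(1-\rho_q)$ over suitable finitely many $q$.

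Apply (2) with $(w,w')=(w_0,w_\phi)$. Call the result $w_1$, and put $j_1=j_{w_1}$. It remains only to prove $j\prec j_1$.

**Step 4: splicing back.** Apply (2) with $(w,w')=(w_1,w_0)$ and with $\rho=1$ near all of $C$. The result $w_2\in\mathcal W$ is arbitrarily $C^1$-close to $w_1$, so $j_{w_2}(P)$ lies in any prescribed neighbourhood of $j_1(P)$. Also $w_2-w_0$ has compact support $A'\subset O\setminus C$.

The path $w^s=(1-s)w_0+sw_2$ stays in $\mathcal W$. It is generated by a time-dependent planar vector field $a_s\partial_X+b_s\partial_Z$ supported in $w^s(A')$. The action of this field on slopes is the contact vector field with Hamiltonian $b_s-pa_s$, whose flow carries $\widehat{w^0}$ to $\widehat{w^s}$.

Multiply this Hamiltonian by a function compactly supported in $V^+$ and equal to $1$ near the compact set $\bigcup_s\widehat{w^s}(A')$. The resulting contact isotopy $\psi_s$ of $N'$ moves $j(A')$ as before and fixes the rest of $j(P)$. Thus $\psi_1\circ j=j_{w_2}$, and $j\prec j_1$. ∎

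*Proof of Theorem 2.* Suppose that an admissible $j$ agrees, near $K$ in $P$, with a contact embedding defined near $K$. Lemma 5(b) gives a contact embedding $\phi$ near $\Sigma$ that extends $j|_\Sigma$ and agrees with the previous one near $K\cap\Sigma$. Apply Lemma 6 to each wing. This does not change $j$ near $K$, and makes it agree with $\phi$ near $L$.

Start from the given embedding $j_0$ with image $P'$. The common scheme yields an admissible $j_*$ with $j_0\prec j_*$ that extends to a local contactomorphism $\phi$ near $P$. As $\phi$ is injective on the compact set $P$, it embeds every sufficiently small open neighbourhood $U$ of $P$.

Choose a contactomorphism $\psi$ with $\psi(P')\subset\phi(U)$. Then $\psi^{-1}\circ\phi$ maps $U$ onto a neighbourhood of $P'$. ∎

In particular, tightness near $P$ depends only on the abstract pair $(P,\mathcal F)$.

## 5. Tight structures: proof of Theorem 3

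*Existence.* Choose a ball $B\subset N\setminus P$ so large that $\xi$ is defined and tight near $N\setminus\operatorname{int}B$. By (G1) and Lemma 5(b), we may assume that a neighbourhood of $\partial B$ is contactomorphic to a neighbourhood of the standard unit sphere. Fill $B$ with the standard unit ball. Here and below we use Smale's theorem that diffeomorphisms of $S^2$ extend over the ball.

Tightness follows by the argument of [BP, Proposition 4.3], which we repeat. The field $x\partial_x+y\partial_y+2z\partial_z$ is contact and points out of $B$. Extend it to $N$ by cutting off its Hamiltonian. An overtwisted disc could be moved off the centre of $B$ by a contact isotopy. The flow of this field would then push it out of $B$, into a tight region, which is impossible.

*Uniqueness.* Let $U$ be the complement of a large closed round ball in $N\setminus P\cong\mathbb R^3$. By Theorem 2 there is a contact embedding $\phi:U\to N'$ whose image contains $P'$. Let $B$ be a slightly larger ball that misses the compact set $\phi^{-1}(P')$.

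The sphere $\phi(\partial B)$ lies in $N'\setminus P'\cong\mathbb R^3$, so by Alexander's theorem it bounds a ball $B'$ there. The submanifold $\phi(N\setminus\operatorname{int}B)$ is bounded by this sphere and contains $P'$, so it equals $N'\setminus\operatorname{int}B'$.

Extend $\phi$ from a neighbourhood of $N\setminus\operatorname{int}B$ to a diffeomorphism $N\to N'$. Now apply (E2) to $\xi$ and $\phi^*\xi'$ on $B$. ∎

## 6. The last sentence of Theorem B

A spine $P$ is a *flow-spine* for a nowhere-zero vector field $v$ if $v$ is positively transverse to $P$ and is a constant flow on the ball obtained by cutting along $P$. The homotopy class of $v$, or of a transverse plane field, depends only on $P$ [BP97]. This is the class *carried* by $P$. The spine is *faithful* for $\xi$ if some such $v$ is positively transverse to $\xi$.

Part of the last sentence survives. Suppose that $P$ is a flow-spine for $v$ and that all divergences of $\mathcal F_\xi(P)$ are positive. A partition of unity gives a field near $P$ positively transverse to both $\xi$ and $P$, and this field is linearly homotopic to $v$ near $P$. So *$\xi$ lies in the carried class outside a ball*. By homotopy extension and (E1), *the germ of $\xi$ extends to a contact structure in the carried class*. This recovers [BP, Proposition 5.5].

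The tight extension, however, can have the wrong Hopf invariant. The proof of [BP, Proposition 5.6] assumes that singularities on the boundary of the ball can be cancelled within its upper and lower discs. The separatrices along which one cancels may cross from one disc to the other.

The example below was suggested by Giroux's retrograde saddle connections [Gi00] and Huang's computation for bypass triangles [Hu]. It uses one more consequence of Giroux's flexibility theorem ([Gi91]; see [Ge, §4.8]).

* **(G2)** Let $X$ be a Morse–Smale field on $S^2$ without closed orbits. Suppose that the stable manifolds of its zeros of positive divergence together form an arc. Then $X$ points out of a disc neighbourhood of this arc, the boundary of the disc is a dividing curve, and $X$ directs the characteristic foliation of the boundary of an embedded ball in $(S^3,\xi_{\rm st})$.

### Proof of Theorem 4

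**Step 1: a loop of foliations.** Let $B\subset\mathbb R^3$ be the unit ball, $r$ the radius, and $H$ the northern hemisphere of $S^2=\partial B$.

On $S^2$, the function $z(1+x^2)$ has a saddle at each pole, two maxima in the north and two minima in the south. Let $X_0$ be its gradient for a metric invariant under the half-turn about the $z$-axis. Choose the metric so that:

* the north saddle has positive divergence and the south saddle has negative divergence;
* near the equator, $X_0$ is the unit northward field.

Let $\beta_0=\iota_{X_0}\omega$, where $\omega$ is the area form. Choose a function $u_0$ that vanishes near the equator and has the sign of the divergence at each zero. Rotate all these data on $H$ through the angle $s\in\mathbb R/2\pi\mathbb Z$, leaving the southern hemisphere fixed. We get fields $X_s$ and nowhere-zero covector fields $\alpha_s=\beta_s+u_s\,dr$ along $S^2$.

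As in the proof of Lemma 5(b), a diffeomorphism of $B$ fixing $S^2$ can change the coefficient of $dr$ to any function with the same signs at the zeros. Call a vector field on $B$ *straight* if it is the image of $\partial_z$ under a diffeomorphism of $B$.

*(i) For all but two values of $s$, $\alpha_s$ extends to a contact form on $B$ whose contact structure embeds in $(S^3,\xi_{\rm st})$.*

Only two values of $s$ give a saddle connection. For the others, the two incoming separatrices of the north saddle come from sources. By the half-turn symmetry they come from different sources. So (G2) applies, and we then adjust the coefficient of $dr$.

*(ii) For every $s$, some straight field $v$ satisfies $\alpha_s(v)>0$ along $S^2$.*

Add to $X_s$ a small rotation-invariant eastward or westward component near the equator. Choose it so that the resulting field $Y$ has no saddle connection and $\beta_s(Y)\le0$. As in (i), $Y$ points out of a disc $D$ containing exactly the zeros of positive divergence. Along $\partial D$, perturb $-Y$ to a field $T$ that points into $D$ and satisfies $\beta_s(T)>0$.

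After a diffeomorphism of $B$, we may assume that $D=H$ and that $T=\partial_z$ on the equator. Then $\alpha_s$ becomes $\beta+u\,dr$, with $\beta(\partial_z)>0$ on the equator and $uz>0$ at the zeros of $\beta$. A further diffeomorphism changes $u$ to $cz$, for any $c>0$. The value on $\partial_z$ is now $\beta(\partial_z)+cz^2$, which is positive for large $c$.

*(iii) The map $G:S^2\times S^1\to\mathbb R^3\setminus0$, $G(q,s)=\alpha_s(q)$, is not null-homotopic.*

Suppose that it is. Then so is $G_0(q,s)=\alpha_0(q)$. The two maps agree outside the 3-cell $H\times[0,2\pi]$. By Pontryagin's classification [Po], their difference in $\pi_3(S^2)$ must vanish.

This difference is a map on the double of the cell. Its Hopf invariant is the linking number of the preimages of the directions $dr$ and $-dr$, which we make constant by a trivialisation over $H$. The first preimage is the circle traced by the north saddle. The second consists of the two circles traced by the sinks. Each of these winds once around the first circle. They contribute with the same sign, because the sinks have the same index. So the Hopf invariant is $\pm2$, a contradiction.

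**Step 2: a field in the wrong class.** Call a nowhere-zero field $v$ on $B$ *$s$-positive* if $\alpha_s(v)>0$ along $S^2$. By (ii) and compactness, we can cut the circle into arcs $[s_i,s_{i+1}]$, each with a straight field $v_i$ that is $s$-positive for all $s$ in the arc. Choose the $s_i$ to avoid the two exceptional values.

Suppose that $v_{i-1}$ and $v_i$ are homotopic through $s_i$-positive fields for every $i$. Concatenation gives a map $B\times S^1\to\mathbb R^3\setminus0$, which is necessarily null-homotopic. On $S^2\times S^1$ it is linearly homotopic to a reparametrisation of $G$. This contradicts (iii).

Hence, for some $i$, there is an $s_i$-positive straight field $v$ that is not homotopic through $s_i$-positive fields to the Reeb field $R$ of the form in (i). Use (i) to regard $B$ as a ball in $S^3$. Extend $v$ and $R$ to $S^3$, positively transverse to $\xi_{\rm st}$ outside $\operatorname{int}B$, with $v$ straight on a slightly larger ball.

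A linear homotopy makes $v$ equal to $R$ outside $\operatorname{int}B$. The remaining difference in $\pi_3(S^2)$ is non-zero by the choice of $v$. So $v$ is not in the homotopy class of $\xi_{\rm st}$.

**Step 3: a standard flow-spine for $v$ that misses $B$.** We use Ishii's construction [Is]. Let $\Delta$ be a closed disc transverse to $v$, whose interior meets every orbit and whose boundary is in general position. Flow $\partial\Delta$ backwards until it hits $\Delta$, sweeping out a *wall*. After an arbitrarily small smoothing, the union of $\Delta$ and the wall is a flow-spine $P$ for $v$. Let $\Gamma\subset\Delta$ be the union of $\partial\Delta$ and the foot of the wall. The regions of $P$ are homeomorphic to the components of $\Delta\setminus\Gamma$, and $P$ is standard if $\Gamma$ is connected.

The slightly larger ball contains a flow box $Q$ with $B\subset\operatorname{int}Q$. Start with a transverse disc slightly larger than the top face of $Q$. Add finitely many disjoint small transverse discs outside $Q$, so that the interiors meet every orbit. Join the discs by transverse bands outside $Q$ to form $\Delta$. A backward orbit can enter $Q$ only through its top face, where the wall stops. So $P$ misses $B$.

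If $\Gamma$ is disconnected, choose an embedded arc transverse to $\Gamma$ that starts at the outer side of the foot of the wall, meets every component of $\Gamma$, and ends just across $\partial\Delta$. Attach to $\partial\Delta$ a thin transverse tongue that descends beside the wall and then runs just above this arc. The tongue misses $Q$. The pieces of the foot that lay under it become cross-cuts of the tongue. The outline of its shadow joins all remaining pieces to $\partial\Delta$. So the new $\Gamma$ is connected.

**Step 4: S-stability.** We now move $P$ and $v$ together by isotopies, keeping $v$ positively transverse to $\xi_{\rm st}$ along $P$. After a small perturbation, the edges of $P$ have finitely many tangencies with $\xi_{\rm st}$, all simple and none at a vertex.

At such a point, choose coordinates with $v=\partial_z$, $\Sigma=\{z=0\}$ and $C=\{z=0,\ y\ge0\}$. Then $\xi_{\rm st}=\ker(dz+a\,dx+b\,dy)$, with $a(0)=0$ and $a_x(0)\neq0$.

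Apply the shear $z\mapsto z+cy$, cut off in a sufficiently narrow box. It preserves the orbits of $v$ and fixes the edge. Choose $c$ with $a_x(0)\,(b(0)+c)>0$. On the sheared sheet the origin is non-singular, and the leaf through it is
$$y=-\frac{a_x(0)}{2\,(b(0)+c)}\,x^2+O(x^3).$$
This leaf lies on the two-sheeted side, so the tangency has index $+1$. A last small perturbation away from $S$ makes the singularities isolated.

The foliation $\mathcal F_{\xi_{\rm st}}(P)$ is now S-stable. Its divergences are positive, because along $P$ the field $v$ is positively transverse to both $P$ and $\xi_{\rm st}$. The spine carries the class of $v$, which is not the class of $\xi_{\rm st}$.

Finally, every tight structure on $S^3$ is isotopic to $\xi_{\rm st}$ [E92]. This holds with coorientations too, since complex conjugation lies in $SO(4)$ and reverses the coorientation of $\xi_{\rm st}$. So the carried class contains no tight structure. ∎
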